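# Loewner–Kufarev energy duality on the whole Dirichlet space

Claude

*Autonomous unpublished manuscript*

**Abstract.** Viklund and Wang proved that if a Loewner–Kufarev chain is a foliation by chord-arc curves, then the Dirichlet energy of its winding function is 16 times the Loewner–Kufarev energy of its driving measure. Winding functions form a nowhere dense subset of the Dirichlet space. We extend the duality to the whole space, and we remove the foliation hypothesis. Every function of finite Dirichlet energy admits a foliation by Weil–Petersson quasicircles that are closed flow lines of a rotated family of vector fields. Its energy equals $16S(\rho)+J(\rho,c)$, where $c$ records the rotation angles and $J$ is explicit. We describe all such foliations, obtain a canonical orthogonal splitting of the function, and characterize winding functions.

## 1. Introduction

### 1.1 Known results

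A *domain* will mean a simply connected open set with $0\in D\subsetneq\mathbb C$. Let $f_D:\mathbb D\to D$ be the conformal map with $f_D(0)=0$ and $f_D'(0)>0$. Put $g_D=f_D^{-1}$ and
$$w_D(z)=\arg\frac{z\,g_D'(z)}{g_D(z)},\qquad w_D(0)=0 .$$

A *chain* is a decreasing family of domains $(D_t)_{t\in\mathbb R}$ with conformal radii $f_{D_t}'(0)=e^{-t}$. We abbreviate the subscript $D_t$ to $t$. Let $\mathcal N$ be the set of measures $\rho=\rho_t(d\theta)\,dt$ on $S^1\times\mathbb R$ with each $\rho_t$ a probability measure. Chains correspond bijectively to elements of $\mathcal N$ through the Loewner–Kufarev equation [VW, §§2.2, 7.1]
$$\partial_tg_t=g_t\,H_t(g_t),\qquad H_t(\zeta)=\int\frac{e^{i\theta}+\zeta}{e^{i\theta}-\zeta}\,\rho_t(d\theta).\tag{1}$$
The Loewner–Kufarev energy of Ang, Park and Wang [APW] is
$$S(\rho)=\frac12\iint\nu_t'(\theta)^2\,d\theta\,dt$$
if $\rho_t=\nu_t^2\,d\theta$ with $0\le\nu_t\in W^{1,2}(S^1)$ for a.e. $t$. Otherwise $S(\rho)=\infty$.

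Let $\mathcal E(\Omega)$ be the space of real $\varphi\in W^{1,2}_{\rm loc}(\Omega)$ with
$$\mathcal D_\Omega(\varphi)=\frac1\pi\int_\Omega|\nabla\varphi|^2<\infty.$$
Write $\mathcal E=\mathcal E(\mathbb C)$ and $\mathcal D=\mathcal D_{\mathbb C}$. The space $\mathcal E$ is a Hilbert space with squared norm $\mathcal D(\varphi)+\int_{\mathbb D}\varphi^2$. Let $\varphi_{p,r}$ be the mean of $\varphi$ over the disc $B(p,r)$, and let $\varphi^*(p)=\lim_{r\to0}\varphi_{p,r}$ where the limit exists.

A Jordan curve $\partial D$ is a *Weil–Petersson (WP) quasicircle* if $f_D''/f_D'\in L^2(\mathbb D)$. Such curves are chord-arc (see [VW, §1.1, Lemma 2.1]). If $\gamma=\partial D$ is chord-arc, then $w_D$ has nontangential limits $w_\gamma$ arclength-a.e. on $\gamma$.

A chain is a *foliation* if its *leaves* $\partial D_t$ are chord-arc, depend continuously on $t$ in the uniform norm, and $\bigcap_t D_t=\{0\}$. A function $\varphi\in\mathcal E$ is its *winding function* if $\varphi^*=w_\gamma$ a.e. on every leaf $\gamma$.

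**Theorem 0** (Viklund–Wang [VW, Theorems 1.1, 1.2]). *If $S(\rho)<\infty$, then $\rho$ generates a foliation by WP quasicircles. A foliation generated by $\rho$ has a winding function $\varphi\in\mathcal E$ if and only if $S(\rho)<\infty$, and then $\mathcal D(\varphi)=16S(\rho)$.*

Since then, Ang and Yu [AY] have proved the reversibility of whole-plane SLE that this theorem suggests. Lawler, Viklund, Wang and Wolfram [LVWW] have related $S$ to the Brownian loop measure and reproved its relation to the Loewner energy. To my knowledge, Theorem 0 remains the strongest form of the duality itself.

Theorem 0 has two restrictions. To deduce $S(\rho)<\infty$, one must know in advance that the chain is a foliation. Moreover, the theorem applies only to the set $\mathcal W\subset\mathcal E$ of winding functions, which it does not identify.

### 1.2 New results

Let $\mathcal E_0(D)=\{v:v\circ f_D\in W_0^{1,2}(\mathbb D)\}$. Every $\varphi\in\mathcal E(D)$ is uniquely the sum of a harmonic function $P_D\varphi$ and an element of $\mathcal E_0(D)$. The two parts are orthogonal for $\mathcal D_D$.

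**Definition.** A domain $D$ is a *flow domain* of $\varphi\in\mathcal E$ with *phase* $c\in\mathbb R$ if
$$P_D\varphi=w_D+c .$$
A *flow chain* of $\varphi$ is a chain of flow domains. For $\rho\in\mathcal N$ and $c:\mathbb R\to\mathbb R$, we call $\varphi$ *compatible* with $(\rho,c)$ if each $D_t$ is a flow domain of $\varphi$ with phase $c(t)$.

No regularity of $\partial D$ is assumed. The phase is determined by $D$, since $c=P_D\varphi(0)$. For chord-arc $\gamma=\partial D$, the definition says that $\varphi^*=w_\gamma+c$ a.e. on $\gamma$ (Lemma 5). The counterclockwise arclength parametrization is then a closed solution of
$$\dot\gamma=i\,\frac{\gamma}{|\gamma|}\,e^{i(c-\varphi^*(\gamma))}\quad\text{a.e.}\tag{2}$$

If $c$ is locally absolutely continuous and $\rho_t=\nu_t^2\,d\theta$ for a.e. $t$, put
$$J(\rho,c)=\frac1{2\pi^2}\int_{\mathbb R}\dot c(t)^2\int_0^{2\pi}\frac{d\theta}{\nu_t(\theta)^2}\,dt ,$$
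with the convention $0\cdot\infty=0$. Otherwise put $J(\rho,c)=\infty$.

**Theorem A (duality).** *Let $\rho\in\mathcal N$ and $c:\mathbb R\to\mathbb R$ be arbitrary. Some $\varphi\in\mathcal E$ is compatible with $(\rho,c)$ if and only if $S(\rho)+J(\rho,c)<\infty$. In that case $\varphi$ is unique, $\rho$ generates a foliation by WP quasicircles, and*
$$\boxed{\ \mathcal D(\varphi)=16\,S(\rho)+J(\rho,c).\ }$$

The case $c\equiv0$ contains Theorem 0, with the foliation property as a conclusion in both directions. Our proof does not use Theorem 0.

**Theorem B (every function occurs).** *Every $\varphi\in\mathcal E$ is compatible with some pair $(\rho,c)$. Moreover, every family of flow domains of $\varphi$ that is totally ordered by inclusion is contained in a flow chain of $\varphi$.*

Thus $(\rho,c)\mapsto\varphi$ maps the pairs with $S+J<\infty$ **onto** $\mathcal E$. Nested domains of equal conformal radius coincide, so the fibre over $\varphi$ consists exactly of the maximal nested families of flow domains.

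Note that $\varphi$ may be essentially unbounded on every open set. The flow-line theorem of [VW0], which concerns curves through $\infty$, assumes that $\varphi$ is continuous.

**Theorem C (splitting, and the range of Theorem 0).** *Let $\varphi\in\mathcal E$.*

1. *For $z\ne0$, all flow domains with $z$ on their boundary have the same phase $\sigma_\varphi(z)$. The function $\sigma_\varphi$ is continuous on $\mathbb C\setminus\{0\}$ and belongs to $\mathcal E$.*

2. *For every compatible pair $(\rho,c)$, the winding function of $\rho$ is $\varphi-\sigma_\varphi$, and*
$$\mathcal D(\varphi-\sigma_\varphi)=16S(\rho),\qquad\mathcal D(\sigma_\varphi)=J(\rho,c).$$
*So $\varphi$ is, in exactly one way, the sum of the winding function of a foliation and a function constant on each leaf of that foliation. The two summands are orthogonal for $\mathcal D$.*

3. *With $\gamma$ ranging over the WP quasicircles that pass through $z$ and surround $0$,*
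$$\sigma_\varphi(z)=\max_\gamma\ \operatorname*{ess\,inf}_{\gamma}\,(\varphi^*-w_\gamma)=\min_\gamma\ \operatorname*{ess\,sup}_{\gamma}\,(\varphi^*-w_\gamma).$$

4. *We have $\varphi\in\mathcal W$ if and only if $\sigma_\varphi=0$. Equivalently, every WP quasicircle $\gamma$ surrounding $0$ satisfies*
$$\operatorname*{ess\,inf}_\gamma\,(\varphi^*-w_\gamma)\le0\le\operatorname*{ess\,sup}_\gamma\,(\varphi^*-w_\gamma).$$

5. *The map $\varphi\mapsto\varphi-\sigma_\varphi$ is a retraction of $\mathcal E$ onto $\mathcal W$ that is norm continuous and weakly sequentially continuous. The set $\mathcal W$ is closed, contractible and nowhere dense.*

Section 6 shows that the pair $(\rho,c)$ is unique for generic $\varphi$, but not for every $\varphi$.

**Sources of ideas.** Proposition 8 adapts the isometry of [VW, §3], which builds on Hedenmalm and Nieminen [HN], to arbitrary chains. Fixing the branch of the winding by means of $\arg(1-z/p)$ comes from [VW, §8.1]. For smooth vector fields, the disjointness and continuation of closed orbits under rotation are due to Duff [Du]. Proposition 6 is a substitute for his disjointness theorem that does not need uniqueness for the ODE.

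The functional $S+J/16$ has the form of the density–current rate function of a diffusion [BC], with current $\dot c/4\pi$. This, together with imaginary geometry [MS], motivated Theorem A. No probability is used below.

### 1.3 Standard facts

We use Koebe's theorems, Kellogg's theorem, basic Sobolev theory and the following facts. Write $\delta(z)=\operatorname{dist}(z,\partial D)$.

**(F1)** Hardy's inequality [An]: $\int_Dv^2/\delta^2\le16\int_D|\nabla v|^2$ for $v\in\mathcal E_0(D)$. Consequently, extension by zero embeds $\mathcal E_0(D)$ continuously in $\mathcal E$, and $\mathcal E_0(D')\subset\mathcal E_0(D)$ when $D'\subset D$.

**(F2)** For each $z$, the space $C_c^\infty(\mathbb C\setminus\{z\})$ is dense in $\mathcal E$. (Truncate, apply logarithmic cutoffs at $z$ and $\infty$, and mollify.)

**(F3)** Let $\partial D$ be chord-arc and $f=f_D$. Then $f'\in H^1$, $\log f'\in \mathrm{BMOA}\subset H^2$, and null sets of $S^1$ and $\partial D$ correspond under $f$. Also $|f(s\xi)-f(\xi)|\le C\delta(f(s\xi))$ for $|\xi|=1$ and $0\le s<1$. See [Po, Chapters 5–7].

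**(F4)** Hadamard's formula [VW, Lemma 3.1]. Let $K(\zeta,\theta)=(1-|\zeta|^2)/|e^{i\theta}-\zeta|^2$, and let $G_t$ be the Green function of $D_t$, with singularity $-\log|z-z'|$. For every chain, all $s<t$ and all $z,z'\in D_t$,
$$(G_s-G_t)(z,z')=\int_s^t\!\!\int K(g_\tau(z),\theta)\,K(g_\tau(z'),\theta)\,\rho_\tau(d\theta)\,d\tau .$$
This follows by differentiating with (1) and needs no boundary regularity.

## 2. The geometry of flow domains

Throughout this section $\varphi\in\mathcal E$. For a domain $D$, write $f=f_D$ and
$$q_D=P_D\varphi-w_D,\qquad\Phi(\zeta)=\log\frac{\zeta f'(\zeta)}{f(\zeta)},\quad\Phi(0)=0 .$$
Then $\operatorname{Im}\Phi=-w_D\circ f$. The domain $D$ is a flow domain exactly when $q_D$ is constant.

**Lemma 1.** *Fix a domain $D$ and $\Lambda\ge1$. As $r\to0$, we have $P_D\varphi(z)-\varphi_{p,r}\to0$, uniformly over $z\in D$ and $p\in\partial D$ with $|z-p|\le\Lambda r$ and $\delta(z)\ge r/\Lambda$.*

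*Proof.* Let $v=\varphi-P_D\varphi$ and $B=B(z,\delta(z))$. On $B$ we have $\delta\le2\delta(z)$. The mean value property and Cauchy–Schwarz give
$$|\varphi_{z,\delta(z)}-P_D\varphi(z)|^2\le\frac4\pi\int_B\frac{v^2}{\delta^2}.\tag{3}$$
Both $B$ and $B(p,r)$ lie in $B'=B(p,2\Lambda r)$ and have area comparable to that of $B'$. Poincaré's inequality gives
$$|\varphi_{z,\delta(z)}-\varphi_{p,r}|^2\le C_\Lambda\int_{B'}|\nabla\varphi|^2.$$
By (F1), both bounds are integrals of fixed integrable functions over sets whose area tends to zero. ∎

By (3) and (F1), the functional $\varphi\mapsto P_D\varphi(z)$ is continuous on $\mathcal E$.

**Lemma 2.** *Suppose $\mathcal D_D(w_D)\le E<\infty$, and let $R=f'(0)$. Then $\log(f(\zeta)/(R\zeta))$ extends to $\overline{\mathbb D}$, with $C^{3/4}$ norm bounded in terms of $E$. In particular,*
$$\partial D\subset\{R/C(E)\le|z|\le C(E)R\}.$$
*Moreover, $f''/f'\in L^2(\mathbb D)$.*

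*Proof.* Write $\Phi=\sum_{n\ge1}a_n\zeta^n$, so that $\sum n|a_n|^2\le E$. By Cauchy–Schwarz,
$$|\Phi(\zeta)|\le\Big(E\log\frac1{1-|\zeta|}\Big)^{1/2}\le E+\frac14\log\frac1{1-|\zeta|}.\tag{4}$$
The derivative of $\log(f/(R\zeta))$ is $(e^\Phi-1)/\zeta$, which is therefore bounded by $C(E)(1-|\zeta|)^{-1/4}$. This gives the Hölder bound. It also shows that this derivative lies in $L^2(\mathbb D)$. The last claim follows because $\log f'=\Phi+\log(f/\zeta)$. ∎

Lemma 2 applies to every flow domain, with $E=\mathcal D(\varphi)$. It also applies whenever $\partial D$ is a WP quasicircle, because $f'/f-1/\zeta\in L^2(\mathbb D)$ for every bounded domain.

The next lemma describes $D$ near **every** boundary point, whether or not a tangent exists there.

**Lemma 3.** *Suppose $w_D\in\mathcal E(D)$. Let $|\xi|=1$ and $p=f(\xi)$. Let $A$ be the continuous branch of $\arg(1-z/p)$ on $D$ with $A(0)=0$. For $\varepsilon>0$ and $|\alpha|\le\pi/2$, put*
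$$z=f\big(\xi\exp(-\varepsilon e^{i\alpha})\big),\qquad\hat z=f(\xi e^{-\varepsilon}),\qquad r=|z-p| .$$
*Then, as $\varepsilon\to0$, uniformly in $\alpha$,*
$$|\hat z-p|\sim r,\qquad\delta(\hat z)\ge(\tfrac12-o(1))\,r,\qquad P_D\varphi(\hat z)=\varphi_{p,r}+o(1),\tag{5}$$
$$A(z)+\varphi_{p,r}=q_D(\hat z)+\alpha+o(1).\tag{6}$$
*For $\alpha=\pm\pi/2$, the value $A(z)$ is defined by continuity in $\alpha$.*

*Proof.* Put $b=\xi e^{-\varepsilon}$. On the rectangle $0\le\operatorname{Re}v\le1$, $|\operatorname{Im}v|\le1$, define
$$F(v)=\frac{\log f(\xi)-\log f(\xi e^{-\varepsilon v})}{\varepsilon e^{\Phi(b)}},$$
using a continuous branch of $\log f$ near $\xi$. Then $F(0)=0$, and $\log F'(v)=\Phi(\xi e^{-\varepsilon v})-\Phi(b)$ vanishes at $v=1$.

Since $\Phi'\in L^2(\mathbb D)$, we have $(1-|\zeta|)|\Phi'(\zeta)|\to0$ as $|\zeta|\to1$. Hence $|(\log F')'(v)|\le\eta/\operatorname{Re}v$, where $\eta=\eta(\varepsilon)\to0$. Integrating from $1$, first vertically and then horizontally, gives
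$$|\log F'(v)|\le\eta\,\big(1+\log(1/\operatorname{Re}v)\big).$$
Now integrate $F'-1$ along the same paths and use dominated convergence. We obtain
$$F(v)\to v\ \text{ uniformly on the rectangle},\qquad\frac{F(1)-F(v)}{1-v}\to1\ \text{ uniformly on }[0,1).\tag{7}$$

By (4), $\varepsilon e^{\Phi(b)}\to0$. Therefore
$$1-z/p=1-\exp\big(-\varepsilon e^{\Phi(b)}F(e^{i\alpha})\big)=\varepsilon e^{\Phi(b)}e^{i\alpha}(1+o(1)).\tag{8}$$
Thus $r\sim|\hat z-p|\sim\varepsilon|f'(b)|$. Koebe's theorem gives $\delta(\hat z)\ge\frac14(1-|b|^2)|f'(b)|$, and Lemma 1 completes the proof of (5).

By (8) and continuity in $\alpha$, we have $A(z)=A(\hat z)+\alpha+o(1)$. Since $\operatorname{Im}\Phi(b)=-w_D(\hat z)$, formula (6) will follow from (5) once we show
$$A(\hat z)=\operatorname{Im}\Phi(b)+o(1).$$
Formula (8) gives this only modulo $2\pi$.

To fix the branch, consider
$$(a,\zeta)\longmapsto\frac a{f(a)}\cdot\frac{f(a)-f(\zeta)}{a-\zeta}.$$
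This function is continuous and zero-free on the convex set $\overline{\mathbb D}\times\mathbb D$, and equals $1$ when $\zeta=0$. Let $Q$ be its continuous logarithm with $Q(\cdot,0)=0$. Then $Q(b,b)=\Phi(b)$ and $\operatorname{Im}Q(\xi,b)=A(\hat z)$.

For $a=\xi e^{-\varepsilon v}$ with $0\le v<1$, (7) gives, uniformly in $v$,
$$e^{Q(a,b)}=\frac{1-\exp\big(-\varepsilon e^{\Phi(b)}(F(1)-F(v))\big)}{1-e^{-\varepsilon(1-v)}}=e^{\Phi(b)}(1+o(1)).$$
The difference $Q(a,b)-\Phi(b)$ is continuous in $v\in[0,1]$ and vanishes at $v=1$. It is therefore $o(1)$ at $v=0$, as required. ∎

**Proposition 4.** *Every flow domain is bounded by a WP quasicircle.*

*Proof.* By Lemma 2, it suffices to show that $f$ is injective on $S^1$. Suppose $f(\xi)=f(\xi')=p$. For small $r$, choose points $z_r\in f([0,\xi))$ and $z'_r\in f([0,\xi'))$ at distance $r$ from $p$. As $r\to0$, we have $g_D(z_r)\to\xi$ and $g_D(z_r')\to\xi'$.

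Since $q_D$ is constant, (6) with $\alpha=0$ gives $A(z_r)-A(z_r')\to0$. Hence $|z_r-z_r'|=o(r)$, which is $o(\delta(z_r))$ by (5). The Cauchy estimate $|g_D'|\le1/\delta$ now gives $g_D(z_r)-g_D(z_r')\to0$. So $\xi=\xi'$. ∎

**Lemma 5.** *Let $\gamma=\partial D$ be chord-arc. Then $\varphi^*$ exists a.e. on $\gamma$, and $q_D\circ f$ is the Poisson integral of $(\varphi^*-w_\gamma)\circ f$. The counterclockwise unit tangent at a.e. $p\in\gamma$ is $i\frac p{|p|}e^{-iw_\gamma(p)}$.*

*Proof.* By (F3), $\Phi\in H^2$. The harmonic function $(P_D\varphi)\circ f$ has finite energy. So $w_D\circ f$ and $(P_D\varphi)\circ f$ are both Poisson integrals of their radial limits.

Apply Lemma 1 with $p=f(\xi)$, $z=f(s\xi)$ and $r=|z-p|$, as (F3) permits. As $s\to1$, $r$ takes all small positive values. Hence the radial limit of $(P_D\varphi)\circ f$, where it exists, equals $\varphi^*(p)$.

The tangent formula follows from $\partial_\theta f(e^{i\theta})=ife^{\Phi}$ a.e. ∎

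This justifies (2). It also shows that a foliation generated by $\rho$ has winding function $\varphi$ exactly when $\varphi$ is compatible with $(\rho,0)$.

**Proposition 6 (comparison).** *Let $\gamma_1=\partial V_1$ and $\gamma_2=\partial V_2$ be WP quasicircles bounding domains $V_1,V_2$. If $\gamma_1\cap\gamma_2\neq\emptyset$, then*
$$\inf q_{V_1}\le\sup q_{V_2}.$$
*In particular, flow domains with different phases have disjoint boundaries.*

*Proof.* Suppose that $m=\inf q_{V_1}>M=\sup q_{V_2}$. Then $V_1\ne V_2$. For $p\in\gamma_1\cap\gamma_2$, let $A_i$ be the continuous branch of $\arg(1-z/p)$ on $\overline{V_i}\setminus\{p\}$ that vanishes at $0$.

*Case 1: $V_2\not\subset V_1$.* Take a path in $V_2$ from $0$ to a point outside $V_1$, and stop it when it first meets $\gamma_1$. Continue counterclockwise along $\gamma_1$ until the first point $p$ of $\gamma_2$.

Apart from its endpoint, the resulting path lies in $\overline{V_1}\cap V_2$. So $A_1=A_2$ along it. As $z\to p$ along this path, (6) applies to $V_1$ with $\alpha=\pi/2$, and to $V_2$ with some $\alpha\le\pi/2$. With $r=|z-p|$, we get
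$$m+\tfrac\pi2-o(1)\le A_1(z)+\varphi_{p,r}=A_2(z)+\varphi_{p,r}\le M+\tfrac\pi2+o(1).$$
This is a contradiction.

*Case 2: $V_1\not\subset V_2$.* Go within $V_1$ from $0$ until first meeting $\gamma_2$. Then follow $\gamma_2$ clockwise until the first point $p$ of $\gamma_1$. Now $\alpha=-\pi/2$ for $V_2$, and $\alpha\ge-\pi/2$ for $V_1$. Hence $m-\frac\pi2-o(1)\le M-\frac\pi2+o(1)$, again a contradiction. ∎

**Corollary 7.** *A flow chain is a foliation by WP quasicircles, and its leaves cover $\mathbb C\setminus\{0\}$. If $\psi\in\mathcal E$ and $P_t\psi$ is a constant $a$, then $\psi^*=a$ at every point of $\partial D_t$. In particular, if $P_t\psi=0$ for all $t$, then $\psi=0$.*

*Proof.* The leaves are WP quasicircles by Proposition 4. The map $t\mapsto f_t$ is continuous for locally uniform convergence. By Lemma 2, it is continuous for uniform convergence on $\overline{\mathbb D}$, and $|z|\asymp e^{-t}$ on $\partial D_t$. So the chain is a foliation.

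For $p\ne0$, the index of $\partial D_t$ about $p$ is $1$ for very negative $t$ and $0$ for large $t$. Hence some leaf contains $p$.

The remaining claims follow from (5) and the Lebesgue differentiation theorem. ∎

## 3. Proof of Theorem A

Fix any $\rho\in\mathcal N$. For a distribution $\mu$ on $S^1$, put $K[\mu](\zeta)=\int K(\zeta,\theta)\,\mu(d\theta)$. This harmonic function determines $\mu$, and $K[d\theta]=2\pi$.

We will use the following observation twice.

**(U)** *If $h_\tau$ are harmonic functions on $\mathbb D$ and $\int_s^th_\tau(g_\tau(z))\,d\tau=0$ for all $s<t$ and $z\in D_t$, then $h_\tau=0$ for a.e. $\tau$.*

To see this, differentiate in $s$ for integer $t$ and rational $z\in D_t$. For a.e. $\tau<t$, the function $h_\tau$ then vanishes on a dense subset of the open set $g_\tau(D_t)$.

Let $\langle\cdot,\cdot\rangle$ be the inner product on the Hilbert space $\mathcal E/\mathbb R$ associated with $\mathcal D$.

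**Proposition 8.** *There is a linear isometric embedding $U:L^2(2\rho)\to\mathcal E/\mathbb R$ such that, for every $\varphi\in\mathcal E$, the function $u=U^*\varphi$ satisfies*
$$P_t\varphi(z)-P_s\varphi(z)=\int_s^tK[u_\tau\rho_\tau](g_\tau(z))\,d\tau\qquad(s<t,\ z\in D_t).\tag{9}$$

*Proof.* Extend the Green functions by zero. For $s<t$ and $z\in D_t$, put
$$k_{s,t,z}=\tfrac12(G_s-G_t)(z,\cdot),\qquad e_{s,t,z}(\theta,\tau)=\tfrac12\mathbf 1_{[s,t]}(\tau)\,K(g_\tau(z),\theta).$$
The singularities cancel, so $k_{s,t,z}$ belongs to $\mathcal E_0(D_s)$ and is harmonic in $D_t$. The function $e_{s,t,z}$ is bounded and belongs to $L^2(2\rho)$.

For $\varphi\in C_c^\infty(\mathbb C\setminus\{z\})$ we have
$$\frac1{2\pi}\int\nabla\varphi\cdot\nabla G_t(z,\cdot)=-P_t\varphi(z).$$
This follows by mapping $(D_t,z)$ conformally to $(\mathbb D,0)$ and integrating in polar coordinates. Subtract this from the same identity at time $s$, and use (F2) and continuity. We get
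$$\langle\varphi,k_{s,t,z}\rangle=P_t\varphi(z)-P_s\varphi(z)\qquad\text{for all }\varphi\in\mathcal E.\tag{10}$$

We claim that
$$\langle k_{s',t',z'},k_{s,t,z}\rangle=\langle e_{s',t',z'},e_{s,t,z}\rangle_{L^2(2\rho)} .$$
Both families are additive under subdivision of the time interval. So it suffices to treat equal intervals and non-overlapping intervals.

- For equal intervals, (10) shows that the left side is $\frac12(G_s-G_t)(z',z)$. This equals the right side by (F4).
- If $t\le s'$, then $k_{s',t',z'}\in\mathcal E_0(D_t)\subset\mathcal E_0(D_s)$. The left side vanishes by (10), and the right side clearly vanishes.

If $u$ is orthogonal to every $e_{s,t,z}$, then (U) gives $u_\tau\rho_\tau=0$ for a.e. $\tau$. So these functions span a dense subspace of $L^2(2\rho)$. Hence $e_{s,t,z}\mapsto k_{s,t,z}$ extends to an isometric embedding $U$. Formula (9) is now (10). ∎

**Lemma 9.** *Let $\mu$ be a probability measure on $S^1$, and let $j\in\mathbb R$. The distributional equation*
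$$u\mu=j\,d\theta-\mu'$$
*has a solution $u\in L^2(\mu)$ if and only if $\mu=\nu^2d\theta$ with $0\le\nu\in W^{1,2}(S^1)$ and $j^2\int\nu^{-2}<\infty$. In that case*
$$\int u^2\,d\mu=4\int\nu'^2\,d\theta+j^2\int\nu^{-2}\,d\theta .$$

*Proof.* Given such a $\nu$, take $u=(j-2\nu\nu')/\nu^2$ on $\{\nu>0\}$ and $u=0$ elsewhere. This is a solution, since either $j=0$ or $\nu>0$ a.e.

Conversely, suppose $u$ exists. Then $\mu'$ is a finite measure, so $\mu$ has a bounded density $m$. Consequently $m'=j-um\in L^2(d\theta)$.

For $\varepsilon>0$, periodicity gives $\int m'/(m+\varepsilon)=0$. Therefore
$$\int\frac{u^2m^2}{m+\varepsilon}=\int\frac{(j-m')^2}{m+\varepsilon}=4\int\big((\sqrt{m+\varepsilon})'\big)^2+j^2\int\frac1{m+\varepsilon}.$$
The left side is at most $\int u^2d\mu$. So $\sqrt{m+\varepsilon}$ stays bounded in $W^{1,2}$ as $\varepsilon\downarrow0$, and $\nu=\sqrt m\in W^{1,2}$.

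The first integrand on the right is $\nu'^2\nu^2/(\nu^2+\varepsilon)$. It increases to $\nu'^2$ a.e., because $\nu'=0$ a.e. on $\{\nu=0\}$. Monotone convergence finishes the proof. ∎

**Proof of Theorem A.** From (1), $\partial_\tau w_\tau(z)=\operatorname{Im}(\zeta H_\tau'(\zeta))$ at $\zeta=g_\tau(z)$. This is minus the angular derivative of $\operatorname{Re}H_\tau=K[\rho_\tau]$. Hence, with $\rho_\tau'$ the distributional derivative in $\theta$,
$$w_t(z)-w_s(z)=-\int_s^tK[\rho_\tau'](g_\tau(z))\,d\tau .\tag{11}$$

We also note that, for every $\psi\in\mathcal E$ and $z\in\mathbb C$,
$$P_s\psi(z)-P_s\psi(0)\to0\quad\text{and}\quad w_s(z)\to0\qquad(s\to-\infty).\tag{12}$$
Indeed, $D_s\supset B(0,e^{-s}/4)$. The first limit then follows from the bound $|\nabla P_s\psi|^2\le\mathcal D(\psi)/\operatorname{dist}(\cdot,\partial D_s)^2$. The second holds because $e^{-s}g_s$ tends to the identity locally uniformly, by Koebe's distortion theorem on $B(0,e^{-s}/4)$.

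*Necessity and the identity.* Let $\varphi$ be compatible with $(\rho,c)$, and put $u=U^*\varphi$. Since $c(t)=P_t\varphi(0)$, formula (9) shows that $c$ is locally absolutely continuous. Insert $P_t\varphi=w_t+c(t)$ in (9), and use (11) and (U). This gives
$$u_\tau\rho_\tau=\frac{\dot c(\tau)}{2\pi}\,d\theta-\rho_\tau'\qquad\text{for a.e. }\tau.\tag{13}$$
Apply Lemma 9 with $j=\dot c(\tau)/2\pi$ and integrate in $\tau$:
$$\|u\|_{L^2(2\rho)}^2=16S(\rho)+J(\rho,c).\tag{14}$$
In particular, $S+J<\infty$. By Corollary 7, the chain is a foliation by WP quasicircles and $\varphi$ is unique.

Next, suppose $U^*\psi=0$. By (9), the functions $P_t\psi$ are restrictions of a single function on $\mathbb C$. By (12), that function is a constant $a$. Corollary 7 gives $\psi=a$.

So $U^*$ is injective on $\mathcal E/\mathbb R$, and $U$ is unitary. Thus $\mathcal D(\varphi)=\|u\|^2_{L^2(2\rho)}$, and (14) is the claimed identity.

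*Sufficiency.* Suppose $S+J<\infty$. The explicit formula in Lemma 9 gives $u\in L^2(2\rho)$ satisfying (13). Let $\varphi\in\mathcal E$ represent $Uu$, so that $U^*\varphi=u$.

By (9), (11) and (13), the functions $P_t\varphi-w_t-c(t)$ are restrictions of a single function on $\mathbb C$. By (12), that function is a constant $a$. Then $\varphi-a$ is compatible with $(\rho,c)$. ∎

## 4. Proof of Theorem B

Convergence of domains means locally uniform convergence of the maps $f_D$. Convergence of chains means locally uniform convergence of $f_t(\zeta)$ on $\mathbb R\times\mathbb D$. Both topologies are metrizable.

**Lemma 10 (compactness).** *Let $\varphi_n\to\varphi$ weakly in $\mathcal E$.*

*(a) Let $V_n$ be flow domains of $\varphi_n$ with phases $c_n$, and with conformal radii in a compact subset of $(0,\infty)$. Along a subsequence, $f_{V_n}\to f_V$ uniformly on $\overline{\mathbb D}$ and $c_n\to c$, where $V$ is a flow domain of $\varphi$ with phase $c$.*

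*(b) Any sequence of flow chains of the $\varphi_n$ has a subsequence converging to a flow chain of $\varphi$.*

*Proof.* (a) The energies $\mathcal D(\varphi_n)$ are bounded. By Lemma 2 and the theorems of Arzelà–Ascoli and Hurwitz, we may assume that $f_{V_n}\to f_V$ uniformly for some domain $V$.

The functions
$$v_n=(\varphi_n-w_{V_n}-c_n)\circ f_{V_n}\in W_0^{1,2}(\mathbb D)$$
have energy at most $\mathcal D(\varphi_n)$. So we may assume that they converge, weakly and in $L^2$, to some $v\in W_0^{1,2}(\mathbb D)$.

By Rellich's theorem, $\varphi_n\to\varphi$ in $L^2_{\rm loc}(\mathbb C)$. The derivatives $f_{V_n}'$ are locally uniformly bounded away from zero. Hence $\varphi_n\circ f_{V_n}\to\varphi\circ f_V$ in $L^2_{\rm loc}(\mathbb D)$. Also $w_{V_n}\circ f_{V_n}\to w_V\circ f_V$ locally uniformly.

It follows that $c_n$ converges to some $c$, and that $(\varphi-w_V-c)\circ f_V=v$. Thus $P_V\varphi=w_V+c$.

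(b) The equation $\partial_tf_t=-\zeta f_t'H_t$ and Koebe's theorems give local bounds and local Lipschitz bounds on $\mathbb R\times\mathbb D$ that hold for all chains. So a subsequence converges. Univalence, the normalization and subordination all pass to the limit, which is therefore a chain. Now apply (a) at each time. ∎

**Lemma 11.** *Let $V$ be a flow domain of $\varphi$, and suppose that $\varphi$ is Lipschitz near $\partial V$. Then the boundary of any other flow domain is disjoint from $\partial V$. Consequently, every flow chain of $\varphi$ contains $V$.*

*Proof.* Let $D$ be a flow domain whose boundary meets $\partial V$. By Proposition 6, $D$ and $V$ have the same phase. Both boundaries then solve the same equation (2), whose right side is Lipschitz near $\partial V$. Uniqueness for this equation gives $\partial D=\partial V$.

The last claim follows because the leaves of a flow chain cover $\mathbb C\setminus\{0\}$. ∎

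**Step 1: existence for $\varphi\in C_c^\infty(\mathbb C\setminus\{0\})$.** By Lemma 11, distinct flow domains have disjoint boundaries. They are Jordan domains containing $0$, so they are nested.

Let $T$ be the set of $t$ for which some flow domain has conformal radius $e^{-t}$. It suffices to show that $T=\mathbb R$. The set $T$ is closed by Lemma 10(a). It contains all $t$ with $|t|$ large, since $e^{-t}\mathbb D$ is then a flow domain.

Suppose $(a,b)$ is a component of $\mathbb R\setminus T$. Let $D$ be the flow domain with conformal radius $e^{-a}$, and let $c_0$ be its phase. By (2), $\partial D$ is a periodic orbit of $X_{c_0}$, where
$$X_c(z)=iz\,e^{i(c-\varphi(z))}.$$
Take a short segment normal to $\partial D$, with coordinate $y$ vanishing on $\partial D$ and positive inside $D$. Let $\Pi(y,c)$ be the first return map of $X_c$ to this segment.

Let $Z$ be the derivative with respect to $c$, at $c_0$, of the trajectory starting at $y=0$. Since $\partial_cX_c=iX_c$, the determinant $\Delta=\det(X_{c_0},Z)$ satisfies
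$$\dot\Delta=(\operatorname{div}X_{c_0})\,\Delta+|X_{c_0}|^2,\qquad\Delta(0)=0 .$$
So $\Delta>0$ after one period, which means that $\partial_c\Pi(0,c_0)\ne0$. The implicit function theorem gives a smooth function $c(y)$ with $c(0)=c_0$ and $\Pi(y,c(y))=y$ for small $y$.

The corresponding periodic orbits $\gamma_y$ are smooth Jordan curves that converge uniformly to $\partial D$ as $y\to0$. For small $y$, they wind once counterclockwise around $0$ and so bound domains $D^y$.

By Kellogg's theorem, $w_{\gamma_y}$ is continuous. By the tangent formula in Lemma 5, $\varphi-w_{\gamma_y}-c(y)$ takes values in $2\pi\mathbb Z$ on $\gamma_y$. It is therefore constant, and $D^y$ is a flow domain.

For small $y>0$ we have $D^y\subsetneq D$. As $y\downarrow0$, every compact subset of $D$ eventually lies in $D^y$. So the conformal radius of $D^y$ tends to $e^{-a}$ strictly from below. Hence $T$ meets $(a,b)$, a contradiction.

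**Step 2: existence for all $\varphi\in\mathcal E$.** This follows from Step 1, (F2) and Lemma 10(b).

**Step 3: finite nested families.** We show by induction on $k$, simultaneously for all $\varphi$, that any flow domains $V_1\supset\dots\supset V_k$ belong to a common flow chain. The case $k=0$ is Step 2.

Let $k\ge1$. Write $D=V_1$ and $f=f_D$, let $c$ be the phase of $D$, and put $v=\varphi-w_D-c\in\mathcal E_0(D)$. For $0<\lambda<1$, define
$$h_\lambda=f(\lambda g_D):D\to f(\lambda\mathbb D),\qquad\varphi_\lambda=\varphi-v+v\circ h_\lambda^{-1},$$
where the last two terms are extended by zero. Dilation is strongly continuous on $W^{1,2}(\mathbb C)$. Applying this to $v\circ f$ shows that $\varphi_\lambda\to\varphi$ in $\mathcal E$ as $\lambda\uparrow1$.

For $0<s<1$ we have $g_{f(s\mathbb D)}=g_D/s$, so $w_{f(s\mathbb D)}=w_D$ on $f(s\mathbb D)$. It follows that $B_\lambda=f(\sqrt\lambda\,\mathbb D)$ is a flow domain of $\varphi_\lambda$. Near $\partial B_\lambda$, the function $\varphi_\lambda=w_D+c$ is smooth. By Lemma 11, every flow chain of $\varphi_\lambda$ contains $B_\lambda$.

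For a domain $V\subset D$ we have $g_{h_\lambda(V)}\circ h_\lambda=g_V$. Hence
$$w_{h_\lambda(V)}\circ h_\lambda-w_V=-\arg(zh_\lambda'/h_\lambda).$$
Subtracting the case $V=D$ gives $(w_{h_\lambda(V)}-w_D)\circ h_\lambda=w_V-w_D$. Therefore, on $V$,
$$(\varphi_\lambda-w_{h_\lambda(V)})\circ h_\lambda=c+v-(w_V-w_D)=\varphi-w_V .$$

By conformal invariance of $\mathcal E_0$, the domains $h_\lambda(V_2)\supset\dots\supset h_\lambda(V_k)$ are thus flow domains of $\varphi_\lambda$. By induction they lie in a flow chain of $\varphi_\lambda$, and this chain also contains $B_\lambda$.

As $\lambda\uparrow1$, we have $B_\lambda\to V_1$ and $h_\lambda(V_i)\to V_i$. Lemma 10(b) yields a flow chain of $\varphi$ containing $V_1,\dots,V_k$.

**Step 4: arbitrary nested families.** By Lemma 10(b), the flow chains of $\varphi$ form a compact space. Containing a given domain is a closed condition. For a nested family of flow domains, these closed sets have the finite intersection property by Step 3. So their intersection is nonempty. ∎

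## 5. Proof of Theorem C

**Parts 1 and 2.** By Theorem B and Corollary 7, each $z\neq0$ lies on the boundary of a flow domain. By Proposition 6, the phase does not depend on the choice of that domain. So $\sigma_\varphi$ is well defined.

Suppose that $\varphi_n\to\varphi$ weakly and $z_n\to z\ne0$. Choose flow domains of $\varphi_n$ with $z_n$ on their boundaries. Their conformal radii are comparable to $|z|$, by Lemma 2. By Lemma 10(a), every subsequence has a further subsequence converging, together with its phases, to a flow domain of $\varphi$ with $z$ on its boundary. Therefore
$$\sigma_{\varphi_n}(z_n)\to\sigma_\varphi(z).\tag{15}$$
Taking $\varphi_n=\varphi$ shows that $\sigma_\varphi$ is continuous.

Let $(\rho,c)$ be compatible with $\varphi$. Then $S(\rho)<\infty$, so Theorem A provides a unique $w\in\mathcal E$ compatible with $(\rho,0)$. This is the winding function of $\rho$, and $\mathcal D(w)=16S(\rho)$.

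Since $P_t(\varphi-w)=c(t)$, Corollary 7 gives $(\varphi-w)^*=c(t)=\sigma_\varphi$ at every point of $\partial D_t$. The leaves cover $\mathbb C\setminus\{0\}$, so $\sigma_\varphi=\varphi-w$ a.e. In particular, $\sigma_\varphi\in\mathcal E$.

Subtracting (13) for $w$ from (13) for $\varphi$ gives
$$U^*\sigma_\varphi=\frac{\dot c(t)}{2\pi\,\nu_t(\theta)^2}\qquad\rho\text{-a.e.}$$
For a.e. $t$ with $\dot c(t)\neq0$, we have $\nu_t>0$ a.e., because $J<\infty$. Since $U$ is unitary, $\mathcal D(\sigma_\varphi)=J(\rho,c)$. Theorem A now reads
$$\mathcal D(\varphi)=\mathcal D(\varphi-\sigma_\varphi)+\mathcal D(\sigma_\varphi),\tag{16}$$
which is the claimed orthogonality.

For uniqueness, suppose $\varphi=\tilde w+\tilde\sigma$. Here $\tilde w$ is the winding function of some $\tilde\rho$, and $\tilde\sigma^*$ equals a constant $\tilde c(t)$ a.e. on the leaf at time $t$. By Lemma 5, $\varphi$ is compatible with $(\tilde\rho,\tilde c)$. Hence $\tilde w=\varphi-\sigma_\varphi$.

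**Part 3.** By Lemma 5, the essential infimum and supremum of $\varphi^*-w_\gamma$ on $\gamma=\partial D$ are $\inf q_D$ and $\sup q_D$. Apply Proposition 6, in both orders, to $D$ and a flow domain with $z$ on its boundary. This gives
$$\inf q_D\le\sigma_\varphi(z)\le\sup q_D.$$
Both are equalities when $D$ is that flow domain.

**Part 4.** If $\varphi\in\mathcal W$, then $\varphi$ is compatible with a pair $(\rho,0)$, so $\sigma_\varphi=0$. The converse follows from Part 2. If $\sigma_\varphi=0$, the stated inequalities follow from Part 3. Conversely, applied to boundaries of flow domains, they force every phase to vanish.

**Part 5.** By Parts 2 and 4, the map takes values in $\mathcal W$ and fixes $\mathcal W$ pointwise.

Let $\varphi_n\to\varphi$ weakly. By (15), $\sigma_{\varphi_n}\to\sigma_\varphi$ locally uniformly on $\mathbb C\setminus\{0\}$. By (16) and Poincaré's inequality, the sequence $\sigma_{\varphi_n}$ is bounded in $\mathcal E$. So it converges weakly to $\sigma_\varphi$.

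Now let $\varphi_n\to\varphi$ in norm. Then the left side of (16) converges. By weak lower semicontinuity, each term on the right converges separately. Together with weak convergence and Rellich's theorem, this gives $\sigma_{\varphi_n}\to\sigma_\varphi$ in norm.

A retract of a Hilbert space is closed and contractible. Finally, $\sigma_{\varphi+a}=\sigma_\varphi+a$ for constants $a$, so $\mathcal W$ has empty interior. ∎

## 6. Uniqueness of the chain

By Theorem C, the numbers $S(\rho)$ and $J(\rho,c)$ depend only on $\varphi$. The next result shows that this cannot be strengthened to uniqueness of $\rho$.

**Proposition 12.** *The functions with exactly one compatible pair form a dense $G_\delta$ subset of $\mathcal E$. This subset contains every $\varphi\in\mathcal E$ that is locally Lipschitz on $\mathbb C\setminus\{0\}$. However, two different measures of finite energy can have the same winding function.*

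*Proof.* Uniqueness in the locally Lipschitz case follows from Lemma 11, and density then follows from (F2).

Fix a metric on the space of chains. By Lemma 10(b), the set of $\varphi$ whose flow chains form a set of diameter at least $1/n$ is closed. This gives the $G_\delta$ property.

For the last claim, let $\rho_t=\pi^{-1}\sin^2\theta\,d\theta$ for $0\le t\le1$, and let $\rho_t$ be uniform otherwise (compare [VW, §4.3]). Then $S(\rho)=\frac12$. Let $\varphi$ be the winding function. For $0\le t\le1$ we have $H_t=1-\zeta^2$ and
$$f_t(\zeta)=\frac{e^{-t}\zeta}{\sqrt{1-(1-e^{-2t})\zeta^2}} .$$
So $D_0=\mathbb D$. The curve $\partial D_1$ is analytic, is symmetric in the real axis, and meets $S^1$ only at $\pm1$, where it is tangent to $S^1$. Both $w_{\partial D_0}$ and $w_{\partial D_1}$ vanish at $\pm1$.

Let $\gamma$ consist of the upper half of $S^1$ and the lower half of $\partial D_1$. This is a $C^{1,1}$ Jordan curve around $0$, so $w_\gamma$ is continuous. On $\gamma$, the function $\varphi^*$ agrees a.e. with a continuous function, which equals $w_\gamma$ modulo $2\pi$ by the tangent formula. So $\varphi^*-w_\gamma$ is a.e. constant, and $\gamma$ bounds a flow domain.

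The same argument applies to the mirror image of $\gamma$. These two flow domains are distinct and have the same conformal radius. By Theorem B, they lie in two different flow chains. Since $\sigma_\varphi=0$, both chains have winding function $\varphi$. ∎
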